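\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{#1}}}
\allowdisplaybreaks

\title{\bfseries\sffamily Restricting Entries to All-Pay Contests\\ without Monotone Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an all-pay contest that admits only the ablest of its registered players. Sun, Sun, Yan and Jin showed that admitting two players maximizes the expected highest effort, provided that equilibria are increasing in ability. For a prior with bounded density, this hypothesis fails as soon as four players register. We remove it. For every continuous full-support prior, every cost function and every admitted number, the winner-take-all contest has a unique symmetric equilibrium, possibly mixed. The highest effort strictly decreases with the admitted number in the sense of first-order stochastic dominance, so admitting two players is always optimal. When the designer also chooses the prizes, the answer depends on the cost. With linear or concave costs, two players and one prize are optimal among all designs once enough players register. With convex costs, two prizes can do strictly better.
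\end{abstract}

\section{Introduction}

In an all-pay contest, every participant bears the cost of her effort whether or not she wins. Organizers often screen the applicants first: a design competition, for example, may review portfolios and invite only a few firms to prepare full entries. An invited firm faces fewer rivals, but it also learns that those rivals are strong.

\citet{SSYJ} model this trade-off by admitting the $m$ ablest of $n$ players. They prove that a symmetric, strictly increasing equilibrium exists exactly when a quantity that they call the \emph{inflated ability} is nondecreasing. If this condition holds for every $m$ and there are at most two prizes, they show that two players and a single prize maximize the expected highest effort.

The condition is restrictive. If the prior density is bounded near zero, it fails whenever two or more players are eliminated. For such priors, including the uniform one, the optimality theorem therefore applies only to $n\le3$. For larger $n$, it has not been known how players behave or how many should be admitted.

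\head{Model and Results.} We keep the model and allow all symmetric equilibria, including mixed and non-monotone ones. For a winner-take-all prize we obtain a complete answer. A symmetric equilibrium always exists and is unique (Theorem~\ref{thm:eq}). Admitting fewer players strictly raises the highest effort in the sense of first-order stochastic dominance (Theorem~\ref{thm:main}). Neither result needs a regularity condition on the prior or a curvature condition on the cost.

The main difficulty is that we have no formula for the equilibrium. We show that at each bid level, each type satisfies one of three local conditions, and we use them in a maximum principle. To compare two admitted numbers, we match types at which the probability of admission has the same elasticity.

We then let the designer choose the prizes. With concave costs, two players and one prize do at least as well as every increasing equilibrium of every design. For large $n$, they beat every symmetric equilibrium of every other design (Theorem~\ref{thm:prizes}). With convex costs, two prizes can be strictly better (Proposition~\ref{prop:convex}). Thus the monotonicity hypothesis of \citet{SSYJ} can be dropped from their conclusion about the admitted number, but not from their conclusion about the prizes.

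\head{Related Literature.} Three later papers are closest to ours. \citet{Liu25} treat general prizes in the same model and find that two players and one prize maximize the highest effort. Their result is stated for all priors, but it concerns the increasing solution of the first-order condition, which is an equilibrium only under the condition above. \citet{SSYW} extend the model to noisy screening, again with monotone equilibria. \citet{Liu26} restore monotonicity by changing the game so that the admission cutoff is announced. Under linear costs, they show that two players are optimal as $n\to\infty$, and for all $n$ under a uniform prior.

Our results also bear on all-pay auctions with correlated types. \citet{KM} and \citet{LP} give conditions for monotone equilibria. Non-monotone equilibria have been characterized by \citet{RT} for two bidders with finitely many types and by \citet{CMV} for binary signals. We allow a continuum of types and any number of bidders, for the particular correlation that screening creates. On prize design without screening, see \citet{MS} and \citet{CHS}. That flatter prizes can help when costs are convex is known from \citet{MS} and \citet{FNS}.

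The proofs borrow two standard tools: distributional strategies \citep{MW}, and comparison at a penalized maximum with doubled variables, as in the theory of viscosity solutions \citep{CIL}. One inequality in Lemma~\ref{lem:match} resembles the economies of scale of loss systems \citep{SW}.

\head{Organization.} Section~\ref{sec:model} sets up the model, and Section~\ref{sec:beliefs} computes winning probabilities. Section~\ref{sec:warm} solves two benchmarks. Section~\ref{sec:main} contains the winner-take-all results, and Section~\ref{sec:prizes} treats general prizes. Section~\ref{sec:close} states what remains open. Proofs are in the Appendix.

\section{Model and Preliminaries}\label{sec:model}

There are $n\ge3$ registered players. Their private abilities are drawn independently from a distribution function $F$ that is continuous and strictly increasing on $[0,1]$, with $F(0)=0$ and $F(1)=1$. The designer admits the $m\in\{2,\dots,n\}$ ablest players and offers prizes $V_1\ge\dots\ge V_m\ge0$ that sum to at most one. An admitted player observes her own ability and who is admitted. Effort $e$ costs her $g(e)$ divided by her ability, where $g$ is continuous, strictly increasing and unbounded, with $g(0)=0$. Prizes go by the ranking of efforts, and ties are broken uniformly. The contest is \emph{winner-take-all} if $V_1=1$.

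\head{Strategies.} A player's \emph{type} is the quantile $q$ of her ability, so types are uniform on $[0,1]$ and type $q$ has ability $a(q)=F^{-1}(q)$. We call $b=g(e)$ her \emph{bid}. A strategy specifies a distribution function $G(\cdot\mid q)$ of bids for each type, measurably in $q$.

\head{Equilibrium.} A strategy is a \emph{symmetric equilibrium} if, when the others follow it, almost every type uses only bids that are optimal under her posterior belief. We identify strategies that agree for almost every type.

\head{Designer's problem.} The designer maximizes the expected highest effort. If the highest bid has distribution function $M$, this objective equals $\int_0^\infty(1-M)\,dg^{-1}$.

\head{Notation.} Put $k=n-m$, $\mu=m-1$ and $c_m=\binom{n-1}{m-1}$. Let $N_\xi$ be binomial with parameters $n-1$ and $\xi$. Type $q$ is admitted with probability $J_m(q)=\Pr(N_{1-q}\le\mu)$. Her inflated ability is $v_m=a/J_m$, and we write $w_m=1/v_m$. We drop the subscript $m$ when it is fixed. A prime denotes a derivative in the type, and a dot denotes a left derivative in the bid. The \emph{elasticity} of a positive function $K$ is $qK'(q)/K(q)$.

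\head{The monotone case.} Suppose that $F$ has a continuous positive density, $g$ is differentiable and $V_1>V_m$. Theorem~1 of \citet{SSYJ} states that a differentiable, strictly increasing symmetric equilibrium exists if and only if $v_m$ is nondecreasing, and that its bid function is then
\begin{equation}\label{eq:mono}
\beta_V(q)=\int_0^q v_m(t)\sum_{\ell<m}(V_\ell-V_{\ell+1})f_\ell(t)\,dt .
\end{equation}
Here $f_\ell$ is the density of the $\ell$th highest of $n-1$ types. Our proofs use this result only for Theorem~\ref{thm:prizes}(i).

If the density of $F$ is bounded near zero, then $a(q)/q$ is bounded below there, while $J_m(q)\sim c_mq^k$. Hence $v_m(0+)=\infty$ when $k\ge2$, and the condition fails. Formula~\eqref{eq:mono} can then be far from an equilibrium. With a uniform prior, $n=5$, $m=2$ and one prize, it has the top type bid $\frac{16}{9}\ln4-\frac43\approx1.13$, which exceeds the prize.

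\section{Posterior Beliefs and Winning Probabilities}\label{sec:beliefs}

Until Section~\ref{sec:prizes}, the contest is winner-take-all. Let $m<n$. A player is admitted when her type exceeds the $m$th highest of the other $n-1$ types. That order statistic has law $c_m(1-t)^\mu\,d(t^k)$. Given its value $t$, the $\mu$ types above it are independent and uniform on $[t,1]$. Define
\begin{equation}\label{eq:H}
X(t,b)=\int_t^1G(b\mid r)\,dr,\qquad H(q,b)=c_m\int_0^qX(t,b)^\mu\,d(t^k).
\end{equation}
If bids have no atoms, then $H(q,b)$ is the probability that type $q$ is admitted and wins with bid $b$. Multiplying her posterior payoff by $J(q)$, we see that she maximizes
\[
u(q,b)=H(q,b)-w(q)\,b .
\]
Conditioning in the same way on the highest eliminated type gives the distribution of the highest bid:
\begin{equation}\label{eq:M}
M(b)=\binom nm\int_0^1X(t,b)^m\,d(t^k).
\end{equation}

Fix $b$ and suppress it. Then $X$ is a \emph{profile}: a nonincreasing, 1-Lipschitz function on $[0,1]$ with $X(1)=0$. The function $H$ is continuously differentiable, nondecreasing and concave in $q^k$, with $H(0)=H'(1)=0$. Its conjugate is
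\[
\alpha(x)=\max_{q\in[0,1]}\{H(q)-c_mx^\mu q^k\}=c_m\int_0^1\bigl(X(t)^\mu-x^\mu\bigr)^+d(t^k),\qquad x\in[0,1].
\]

An increasing strategy produces the \emph{threshold profiles} $X^\tau(t)=(\tau-t)^+$. For these,
\begin{equation}\label{eq:thr}
H^\tau(q)=\tau^{n-1}J(q/\tau)\quad(q\le\tau),\qquad
\alpha^\tau(\tau\xi)=\tau^{n-1}\Pr(N_\xi<\mu)\quad(0\le\xi\le1).
\end{equation}
Our first result computes $M$ for any profile by comparing it with the threshold profiles. Put $\Omega_m(\xi)=\E\min\{N_\xi/\mu,1\}$.

\begin{proposition}[Threshold Representation]\label{prop:rep}
Let $m<n$, let $X$ be a profile, and put $\tau_0=H(1)^{1/(n-1)}$.
\begin{enumerate}[label=(\roman*)]
\item For each $\tau\in(0,1)$, the set $\{\xi\in(0,1):\alpha(\tau\xi)>\alpha^\tau(\tau\xi)\}$ is an interval $(0,\xi_m(\tau))$, with $\xi_m(\tau)=0$ if it is empty.
\item We have
\[
M=\frac n\mu\int_0^1\alpha(x)\,dx=\int_0^1\Omega_m(\xi_m(\tau))\,d(\tau^n).
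\]
\item If $\xi_m(\tau)\in\{0,1\}$ for almost every $\tau$, then $X=X^{\tau_0}$. Moreover, $M\le\tau_0^n$ for every profile, with equality exactly when $X=X^{\tau_0}$.
\end{enumerate}
\end{proposition}

\section{Warm Up: Equal Abilities and Unrestricted Entry}\label{sec:warm}

First suppose that $a\equiv1$, so that types affect only beliefs. If every type uses $G(b\mid q)=b^{1/\mu}$ on $[0,1]$, then $H(q,b)=bJ(q)$ and all bids in $[0,1]$ are optimal. This is the familiar complete-information equilibrium \citep{BKV}, and it gives
\begin{equation}\label{eq:equal}
M(b)=b^{m/(m-1)} .
\end{equation}
The highest bid falls as $m$ grows, although the equilibrium is fully mixed.

Next suppose that $m=n$, with $a=F^{-1}$. The winning probability no longer depends on a player's own type, so optimal bids are nondecreasing in the type. Equilibrium bids have no atoms (Step~1 in the proof of Theorem~\ref{thm:eq}), so type $q$ wins with probability $q^{n-1}$. The envelope theorem then forces the standard equilibrium bid $\int_0^qa(t)\,d(t^{n-1})$. Let $\kappa(b)$ be the inverse of this function, extended by $1$. Then
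\begin{equation}\label{eq:open}
H_n(q,b)=\kappa(b)^{n-1},\qquad M_n(b)=\kappa(b)^n,\qquad \dot H_n(q,b)=\frac1{a(\kappa(b))}\quad\text{if }0<\kappa(b)<1 .
\end{equation}

In both benchmarks, a player's payoff is concave in her bid. This property turns out to hold in general.

\section{Equilibrium Efforts and Optimal Admitted Number}\label{sec:main}

\begin{theorem}[Existence and Uniqueness]\label{thm:eq}
For every $F$, $g$ and $m$, the winner-take-all contest has exactly one symmetric equilibrium. Its bid distribution has no atoms, and each type's payoff is concave in her bid. If $m<n$, then raising the ability function $a$ pointwise weakly lowers $M$, and $M(b)\ge b^{m/(m-1)}$ on $[0,1]$.
\end{theorem}

By uniqueness, this equilibrium is \eqref{eq:mono} whenever \eqref{eq:mono} is an equilibrium. In general, it has the following local structure.

\begin{lemma}[Local Structure]\label{lem:local}
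Let $m<n$ and $q,b>0$. In any symmetric equilibrium:
\begin{enumerate}[label=(\roman*)]
\item if $\dot H(q,b)>w(q)$, then $X(\cdot,b)$ is constant near $q$;
\item if $\dot H(q,b)<w(q)$, then $X(\cdot,b)$ has slope $-1$ near $q$.
\end{enumerate}
\end{lemma}

In words, either the first-order condition holds at $(q,b)$, or the types near $q$ all bid above $b$, or they all bid below $b$. This is the only information about incentives that the main comparison uses.

\subsection{Optimal Admitted Number}

Let $M_m$ be the equilibrium distribution function of the highest bid when $m$ players are admitted.

\begin{theorem}[Optimal Admitted Number]\label{thm:main}
Let the prize be winner-take-all, and let $2\le j<m\le n$. For every prior,
\[
M_j(b)\le M_m(b)\qquad\text{for all }b\ge0,
\]
with strict inequality on an interval. Hence, for every cost function, the expected highest effort is strictly decreasing in the admitted number, and two is the unique optimum.
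\end{theorem}

We outline the argument for $m<n$. For $i\in\{j,m\}$, the elasticity of $J_i$ falls strictly from $n-i$ to $0$ on $(0,1]$. Let $q_i(\pi)$ be the type at which it equals $\pi$. For $\pi\in[0,n-m)$, define
\begin{equation}\label{eq:match}
\theta(\pi)=\frac{q_m(\pi)}{q_j(\pi)},\qquad C(\theta(\pi))=\frac{J_j(q_j(\pi))}{J_m(q_m(\pi))}.
\end{equation}
Lemma~\ref{lem:match} in Appendix~\ref{app:aux} shows that this defines $C$ on $(0,1]$ and that $J_j(q)\le C(\theta)J_m(\theta q)$ for all $q$ and $\theta$. The key step is that equilibrium winning probabilities obey the same inequality.

\begin{proposition}[Scaling Inequality]\label{prop:scale}
Let $2\le j<m<n$. For all $q\in[0,1]$, $\theta\in(0,1]$ and $b\ge0$,
\[
H_j(q,b)\le C(\theta)\,H_m(\theta q,b).
\]
\end{proposition}

To prove it, we examine a point where it is most violated. Type $\theta q$ is no abler than type $q$, and the first-order conditions cannot both hold there. By Lemma~\ref{lem:local}, either the types near $q$ bid above $b$ in the smaller contest, or the types near $\theta q$ bid below $b$ in the larger one. Each alternative contradicts the choice of the point. Proposition~\ref{prop:rep} then converts the scaling inequality into Theorem~\ref{thm:main}.

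\section{Extension: General Prize Structures}\label{sec:prizes}

Now let the designer choose both $m$ and $V$. Let $W^*$ be the expected highest effort with two admitted players and a winner-take-all prize.

\begin{theorem}[Concave Costs]\label{thm:prizes}
Let $g$ be concave, for instance linear.
\begin{enumerate}[label=(\roman*)]
\item For every $n$, no equilibrium of the form \eqref{eq:mono}, in any design, yields more than $W^*$. In particular, this covers the standard equilibrium of every contest without entry restriction.
\item For every $F$ there is $n_0=n_0(F,g)$ such that, for $n\ge n_0$, every symmetric equilibrium of every other design yields strictly less than $W^*$.
\end{enumerate}
\end{theorem}

For $g(e)=e$, the proof shows that any design with $m$ players yields at most $m/(2m-1)$, and that $W^*\to2/3$ as $n\to\infty$. So two players and one prize are optimal whenever $W^*\ge3/5$. The limit $2/3$ is the one that \citet{Liu26} obtain when the cutoff is announced.

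\begin{proposition}[Convex Costs]\label{prop:convex}
Let $n=3$. There are a prior with a continuous positive density and a smooth, strictly convex cost for which admitting all three players, with $V=(\frac12,\frac12,0)$, yields strictly more than $W^*$.
\end{proposition}

This design has only two positive prizes. Therefore the joint optimality of two players and one prize, in Theorem~2 of \citet{SSYJ}, is false without their monotonicity hypothesis.

\section{Closing Remarks}\label{sec:close}

With a single prize, the symmetric equilibrium is unique and a shorter list always raises the highest effort, whatever the prior and the cost. With several prizes, the optimal design depends on the curvature of the cost.

One case remains open. For concave costs and $n<n_0$, we have not ruled out that a non-monotone equilibrium with several prizes beats $W^*$. We conjecture that it cannot. A proof will need a different method, because Proposition~\ref{prop:convex} shows that stochastic dominance fails across prize structures. We have also not studied asymmetric equilibria.

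\appendix
\begin{center}\textbf{\LARGE Appendix}\end{center}

Appendix~\ref{app:proofs} proves the results in the order in which they appear. Appendix~\ref{app:aux} establishes the properties of the matching \eqref{eq:match} and does not rely on Appendix~\ref{app:proofs}. When $j<m$ are both present, we write $\nu=j-1$ and $\rho=\mu/\nu>1$.

\section{Proofs}\label{app:proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:rep}}]
(i) Suppose that $\alpha(x)>\alpha^\tau(x)$ with $0<x<\tau$, and let $q=\sup\{t:X(t)>x\}$. Then $X(q)=x$ and $X(t)\le q+x-t$ for $t\le q$. Hence $\alpha(x)\le\alpha^{q+x}(x)$, which forces $q+x>\tau$. The right derivative of $\alpha-\alpha^\tau$ at $x$ is therefore
\[
-c_m\mu x^{\mu-1}\bigl(q^k-(\tau-x)^k\bigr)<0 .
\]
So this Lipschitz function decreases wherever it is positive in $(0,\tau)$. Every component of the set where it is positive must then start at $0$.

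(ii) The first equality follows from \eqref{eq:M} and $\int_0^1(X^\mu-x^\mu)^+dx=\frac\mu mX^m$. For the second, put $P(\xi)=\Pr(N_\xi<\mu)$. Differentiating the binomial probabilities gives
\[
(n-1)P(\xi)-\xi\frac{dP}{d\xi}=(n-1)\Pr\bigl(\mathrm{Bin}(n-2,\xi)<\mu\bigr)=\mu\frac{d\Omega_m}{d\xi}.
\]
By \eqref{eq:thr}, as $\tau$ goes from $x$ to $1$, the value $\alpha^\tau(x)$ rises from $0$ to $\alpha^1(x)\ge\alpha(x)$, at rate $\mu\tau^{n-2}\frac{d\Omega_m}{d\xi}(x/\tau)$. Thus
\[
\alpha(x)=\mu\int_x^1\mathbf 1\{x/\tau<\xi_m(\tau)\}\,\tau^{n-2}\frac{d\Omega_m}{d\xi}(x/\tau)\,d\tau .
\]
Integrating over $x$ and substituting $x=\tau\xi$ gives the claim.

(iii) We have $\alpha(0)=\tau_0^{n-1}$ and $\alpha^\tau(0)=\tau^{n-1}$. So $\xi_m(\tau)=0$ for $\tau>\tau_0$ and $\xi_m(\tau)>0$ for $\tau<\tau_0$. In particular, $M\le\tau_0^n$, with equality exactly when $\xi_m(\tau)=1$ for almost every $\tau<\tau_0$. In that case $\alpha\ge\alpha^\tau$ for almost every $\tau<\tau_0$, while $\alpha\le\alpha^\tau$ for $\tau>\tau_0$ and for $\tau=1$. Hence $\alpha=\alpha^{\tau_0}$, and so $X=X^{\tau_0}$. Conversely, $X^{\tau_0}$ has $M=\tau_0^n$.
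\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:eq} and Lemma~\ref{lem:local}}]
Step~1 covers all $m$ and, together with Section~\ref{sec:warm}, settles the case $m=n$. The later steps assume $m<n$. All steps use only that $a:[0,1]\to[0,1]$ is continuous, nondecreasing and positive on $(0,1]$, so they also cover $a\equiv1$. Bids above $1$ are never optimal.

\step{Step 1: There are no atoms.}
Take a symmetric equilibrium, either of the contest or of its restriction to the bids $\{0,h,2h,\dots,2\}$, where $1/h$ is an integer. Set $h=0$ in the first case. Suppose that $[b_1,b_2]\subset[0,1]$ has mass $\delta>0$ under the joint law of type and bid. Choose $b_0$ such that $[b_1,b_0]$ and $[b_0,b_2]$ each have mass at least $\delta/2$. Some type $q\ge\delta/4$ has an optimal bid in $[b_1,b_0]$.

With probability at least $(\delta/4)^{n-1}$, the first $\mu$ other players have types above $\delta/4$ and bids in $[b_0,b_2]$, and the remaining $k$ have types below $\delta/4$. On this event, type $q$ is admitted and wins with probability at most $1/2$. A bid just above $b_2$ would win surely. Since $w(q)\le1/a(\delta/4)$, optimality requires
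\begin{equation}\label{eq:atoms}
\tfrac12(\delta/4)^{n-1}a(\delta/4)\le b_2-b_1+h .
\end{equation}
For $h=0$, this excludes atoms. In particular, $H$ is jointly continuous and $H(q,0)=0$.

\step{Step 2: Existence.}
Represent a strategy of the restricted game by the joint law $\sigma$ of type and bid. These laws have a uniform first marginal and form a convex, weakly compact set. Let $U_\sigma(q,b)$ be $a(q)$ times the probability of being admitted and winning, minus $J(q)b$. That probability is an integral over $t\in[0,q]$ of a polynomial in the masses $\sigma([t,1]\times\{b'\})$, so $U_\sigma$ is jointly continuous in $(\sigma,q)$. The correspondence $\sigma\mapsto\arg\max_{\sigma'}\int U_\sigma\,d\sigma'$ therefore has a closed graph and nonempty convex values. Such a correspondence has a fixed point \citep{Gl}, which is an equilibrium $\sigma_h$.

Let $\sigma_h\to\sigma$ weakly along a sequence $h\to0$. By \eqref{eq:atoms}, the largest atom of the bids under $\sigma_h$ tends to zero, and the bids under $\sigma$ have no atoms. The functions $X$ are monotone in each variable and have a continuous limit, so they converge uniformly. Tie probabilities vanish uniformly as well. Hence $U_{\sigma_h}\to U_\sigma$ uniformly on $[0,1]\times[0,2]$. Passing to the limit gives $\int(\max_{b'}U_\sigma(q,b')-U_\sigma(q,b))\,d\sigma=0$, so $\sigma$ is an equilibrium.

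\step{Step 3: Strict incentives pass to nearby types.}
Fix any symmetric equilibrium. We claim the following.
\begin{quote}
$(*)$ If $q>0$, $p>w(q)$ and $H(q,b)-H(q,b')\ge p(b-b')$ for all $b'\in[b_0,b]$, then no type near $q$ has an optimal bid in $[b_0,b)$.
\end{quote}
For $b'<b$, both $X(t,b')$ and $X(t,b)-X(t,b')$ are nonnegative and nonincreasing in $t$. So is $X(t,b)^\mu-X(t,b')^\mu$. Thus $H(r,b)-H(r,b')$ is nondecreasing and concave in $r^k$, and it vanishes at $r=0$. It is therefore at least $\min\{1,(r/q)^k\}\,p(b-b')$. For $r$ in a neighborhood of $q$ that does not depend on $b'$, this exceeds $w(r)(b-b')$, which proves $(*)$.

\step{Step 4: Concavity.}
Suppose that some $H(q,\cdot)$ is not concave on an interval $[0,\bar b]$. Then, for some $b$ and $\varepsilon>0$, the function
\[
\Phi=\lambda H(q,b_1)+(1-\lambda)\bigl[H(q,b_2)-\varepsilon(b_2-b)\bigr]-H(q,b)
\]
has a positive maximum over $q,\lambda\in[0,1]$ and $0\le b_1\le b\le b_2\le\bar b$ with $\lambda b_1+(1-\lambda)b_2=b$. Take a maximizer with the smallest $q$. Then $q>0$ and $b_1<b<b_2$.

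Let $\ell$ be the chord of $b'\mapsto H(q,b')-\varepsilon(b'-b)^+$ between $b_1$ and $b_2$, and let $p$ be its slope. By maximality, $H(q,b')\le\ell(b')+\varepsilon(b'-b)$ on $[b,b_2]$, with equality at $b_2$. If $p+\varepsilon>w(q)$, then $(*)$ applies on $[b,b_2]$. Otherwise, for $b'\in[b,b_2]$,
\[
u(q,b')-u(q,b_1)\le(p-w(q))(b'-b_1)+\varepsilon(b'-b)\le-\varepsilon(b-b_1)<0 .
\]
In either case, no type near $q$ has an optimal bid in $[b,b_2)$. As there are no atoms, $G(b_1\mid r)\le G(b\mid r)=G(b_2\mid r)$ for almost every $r$ near $q$.

Put $Y(t)=\bigl(\lambda X(t,b_1)^\mu+(1-\lambda)X(t,b_2)^\mu\bigr)^{1/\mu}$. The derivative of $\Phi$ in the type has the sign of $Y(t)-X(t,b)$. We have $Y(q)=X(q,b)$, by maximality if $q<1$ and trivially if $q=1$. For $t$ slightly below $q$, put $d=X(t,b)-X(q,b)$. Then $X(t,b_i)\le X(q,b_i)+d$ for $i=1,2$, so Minkowski's inequality gives $Y(t)\le Y(q)+d=X(t,b)$. Thus $\Phi$ is nonincreasing just below $q$, contrary to the minimality of $q$.

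\step{Step 5: Lemma~\ref{lem:local}.}
If $\dot H(q,b)>w(q)$, then concavity lets us apply $(*)$ with $b_0=0$ and $p=\dot H(q,b)$. So $G(b\mid\cdot)=0$ almost everywhere near $q$. If $\dot H(q,b)<w(q)$, then type $q$ strictly prefers some $b'<b$ to $b$, and so do nearby types. By concavity, all their optimal bids lie below $b$. So $G(b\mid\cdot)=1$ almost everywhere near $q$.

\step{Step 6: Comparison and uniqueness.}
Take equilibria for ability functions $a\ge\tilde a$, so that $w\le\tilde w$. If $H\le\tilde H$ fails, then $H-\tilde H-\varepsilon b$ has a positive maximum for some $\varepsilon>0$. Take a maximizer $(q,b)$ with the smallest $q$. Then $q,b>0$ and $X(q,b)=\tilde X(q,b)$.

The left derivative of $H$ in $b$ exceeds that of $\tilde H$ by at least $\varepsilon$. So the former exceeds $w(q)$, or the latter is below $\tilde w(q)$. By Lemma~\ref{lem:local}, $X$ is constant near $q$, or $\tilde X$ has slope $-1$ near $q$. In both cases $X\le\tilde X$ just below $q$. Then $H-\tilde H$ is nonincreasing there, contrary to the minimality of $q$.

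Hence $H\le\tilde H$. It follows that $\alpha\le\tilde\alpha$, and $M\le\tilde M$ by Proposition~\ref{prop:rep}(ii). Taking $a=\tilde a$ gives uniqueness, because $H$ determines the strategy. Comparing with the ability function $1$ and using \eqref{eq:equal} gives $M(b)\ge b^{m/(m-1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We use Proposition~\ref{prop:scale}, which is proved next.

\step{Step 1: The case $m<n$.}
Fix $b$ and $\tau\in(0,1)$, and suppose that $\xi_m(\tau)<1$. Take $\xi\in(\xi_m(\tau),1)$ and choose $\pi$ with $q_m(\pi)=1-\xi$. Since $\alpha_m(\tau\xi)\le\alpha_m^\tau(\tau\xi)$, we have
\[
H_m(q)\le\Lambda(q):=\alpha_m^\tau(\tau\xi)+c_m(\tau\xi)^\mu q^{n-m}\qquad\text{on }[0,1].
\]
The function $\Lambda$ is tangent to $H_m^\tau$ at $\tau q_m(\pi)$. With $\theta=\theta(\pi)$, Proposition~\ref{prop:scale} gives $H_j(q)\le C(\theta)\Lambda(\theta q)$.

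By \eqref{eq:thr} and \eqref{eq:match}, the right side has the same value and elasticity as $H_j^\tau$ at $q=\tau q_j(\pi)$. It is also concave in $q^{n-j}$, so it lies below their common tangent in that variable:
\[
H_j(q)\le\alpha_j^\tau(x)+c_jx^\nu q^{n-j},\qquad x=\tau(1-q_j(\pi)).
\]
Thus $\alpha_j(x)\le\alpha_j^\tau(x)$. Proposition~\ref{prop:rep}(i) and Lemma~\ref{lem:match}(ii) now give $\xi_j(\tau)\le1-q_j(\pi)<\xi/\rho$. We conclude that
\[
\xi_j(\tau)\le\xi_m(\tau)/\rho\qquad\text{whenever }\xi_m(\tau)<1 .
\]

Keep each of the $N_\xi$ successes independently with probability $1/\rho$. The number kept, $N^*$, has the law of $N_{\xi/\rho}$. By Jensen's inequality,
\[
\E\bigl[\min\{N^*/\nu,1\}\mid N_\xi\bigr]\le\min\{N_\xi/\mu,1\},
\]
and the inequality is strict when $N_\xi\ge\mu$. Hence $\Omega_j(\xi/\rho)<\Omega_m(\xi)$ for $\xi>0$. Also, both functions equal $1$ only at $\xi=1$. Therefore $\Omega_j(\xi_j(\tau))\le\Omega_m(\xi_m(\tau))$ for every $\tau$, with equality only if $\xi_j(\tau)=\xi_m(\tau)\in\{0,1\}$. By Proposition~\ref{prop:rep}, $M_j(b)\le M_m(b)$, and equality forces both profiles to be the same threshold profile.

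\step{Step 2: The case $m=n$.}
We claim that $H_j(1,b)\le\kappa(b)^{n-1}$. If not, $H_j(q,b)-\kappa(b)^{n-1}-\varepsilon b$ has a positive maximum for some $\varepsilon>0$. Take a maximizer with the smallest $q$. Then $q,b>0$, and $q$ is the first zero of $X_j(\cdot,b)$. Hence $X_j\le X^q$ and $H_j(q,b)\le q^{n-1}$, so $\kappa(b)<q$. Since $X_j$ is not constant near $q$, Lemma~\ref{lem:local} gives
\[
\dot H_j(q,b)\le w_j(q)\le1/a(\kappa(b)).
\]
But maximality and \eqref{eq:open} give $\dot H_j(q,b)\ge1/a(\kappa(b))+\varepsilon$, a contradiction. By Proposition~\ref{prop:rep}(iii), $M_j(b)\le\kappa(b)^n=M_n(b)$, and equality forces $X_j(\cdot,b)=X^{\kappa(b)}$.

\step{Step 3: Strictness.}
Suppose that $M_j\equiv M_m$. Then, at every $b$, both equilibria have the threshold profile with $\tau(b)=M_m(b)^{1/n}$. Choose $b$ with $q=\tau(b)\in(0,1)$. For $b'\le b$, we have $H_j(q,b')=H_m(q,b')=\tau(b')^{n-1}$. Near $q$, the profile is neither constant nor of slope $-1$. By Lemma~\ref{lem:local}, or by \eqref{eq:open} if $m=n$, we get $w_j(q)=\dot H_j(q,b)=\dot H_m(q,b)=w_m(q)$. This is impossible, since $J_j(q)<J_m(q)$. As $M_j$ and $M_m$ are continuous, they differ on an interval.
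\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:scale}}]
Put $K(s,b)=H_m(s,b)+\varepsilon(1+b)$ and
\[
\Delta(q,\theta,b)=H_j(q,b)-C(\theta)K(\theta q,b).
\]
If the proposition fails, then $\delta:=\sup\Delta>0$ for some $\varepsilon>0$. We have $\Delta\le1-\varepsilon C(\theta)(1+b)$, and $C(\theta)\to\infty$ as $\theta\to0$. So the set of maximizers is nonempty and compact. Take a maximizer $(r,\theta,b)$ with the smallest $r$, and put $s=\theta r$. Then $r,b>0$.

Maximality in $b$ gives $\dot H_j(r,b)\ge C(\theta)(\dot H_m(s,b)+\varepsilon)$. Lemma~\ref{lem:match}(iv) and $a(s)\le a(r)$ give $w_j(r)\le C(\theta)w_m(s)$. Therefore
\[
\dot H_j(r,b)>w_j(r)\qquad\text{or}\qquad\dot H_m(s,b)<w_m(s).
\]
From now on we suppress $b$. Maximality in $q$ gives
\begin{equation}\label{eq:foc}
rH_j'(r)=C(\theta)\,sK'(s).
\end{equation}
This also holds if $r=1$: the left side is then zero, and maximality bounds the nonnegative right side by it. By Lemma~\ref{lem:local}, one of the following three cases occurs.

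\step{Case 1: $X_j$ is constant near $r$.}
Then $H_j$ is affine in $q^{n-j}$ near $r$. The function $K(\theta q)$ is nondecreasing and concave in $q^{n-m}$, hence concave in $q^{n-j}$. So $\Delta(\cdot,\theta)$ is convex in $q^{n-j}$ near $r$, with derivative zero at $r$ by \eqref{eq:foc}. Thus $\Delta\ge\delta$ just below $r$, contrary to the minimality of $r$.

\step{Case 2: $X_m$ has slope $-1$ near $s$, and $X_m(s)=0$.}
Since $X_m\ge0$, this forces $s=r=\theta=1$. Put $\eta=1-H_j(1)\ge0$. Then $K=J_m-(\eta+\delta)$ near $1$. Also $H_j\ge J_j-\eta$, because $J_j-H_j$ is nondecreasing. For small $\pi>0$, \eqref{eq:match} and $C\ge1$ give
\[
\Delta\bigl(q_j(\pi),\theta(\pi)\bigr)\ge C(\theta(\pi))(\eta+\delta)-\eta\ge\delta .
\]
This again contradicts the minimality of $r$.

\step{Case 3: $X_m$ has slope $-1$ near $s$, and $X_m(s)>0$.}
Now $K'(s)>0$, so \eqref{eq:foc} gives $X_j(r)>0$ and $r<1$. Also $\theta<1$, because $C$ has derivative zero at $1$, so that $\partial\Delta/\partial\theta$ would be negative there. Write $\theta=\theta(\pi)$ with $0<\pi<n-m$. Maximality in $\theta$ and Lemma~\ref{lem:match}(iii) show that $K$ has elasticity $\pi$ at $s$.

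We replace $H_j$ by a smooth function that touches it from below. Put $\tau=r+X_j(r)$ and
\[
R(q)=H_j^\tau(q)-H_j^\tau(r)+H_j(r)-\delta .
\]
Since $X_j\le X^\tau$ on $[0,r]$ and $X_j\ge X^\tau$ on $[r,1]$, the difference $H_j-H_j^\tau$ is minimized at $r$. Hence $R\le H_j-\delta$, with equality at $r$, and $R(r)<H^\tau_j(r)$. Moreover $R(r)=C(\theta)K(s)>0$, and $R$ has elasticity $\pi$ at $r$ by \eqref{eq:foc}. With $L$ as in Lemma~\ref{lem:match}, the locally smooth function
\[
(x_1,x_2)\mapsto\ln R(e^{-x_1})-\ln K(e^{-x_2})-L(x_2-x_1)
\]
has a local maximum at $(-\ln r,-\ln s)$. We show that its Hessian there has a negative determinant, which is a contradiction.

Let $y_i$, $A_i$ and $\Psi_i$ be the quantities of Appendix~\ref{app:aux} at $\pi$. Put $\hat y_j=X_j(r)/r$ and $\hat y_m=X_m(s)/s$. The elasticity of $H^\tau_j$ at $r$ is that of $J_j$ at $1/(1+\hat y_j)$. It is smaller than the elasticity $\pi$ of $R$, so $\hat y_j<y_j$.

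Next, $rH_j'(r)=c_j(n-j)r^{n-1}\hat y_j^\nu$ and $sK'(s)=c_m(n-m)s^{n-1}\hat y_m^\mu$. Divide \eqref{eq:foc} by the identity $q_jJ_j'(q_j)=C(\theta)q_mJ_m'(q_m)$, and use $s/r=q_m/q_j$. This gives $(\hat y_j/y_j)^\nu=(\hat y_m/y_m)^\mu$. Hence, for some $z>0$,
\[
\hat y_m=e^{-z}y_m,\qquad\hat y_j=e^{-\rho z}y_j .
\]
Put $P_i=\pi(i-1)/y_i$. By \eqref{eq:curv}, the second derivatives of $-\ln K(e^{-x_2})$ and $-\ln R(e^{-x_1})$ are, respectively,
\[
\hat A_m=A_m+P_m(e^z-1),\qquad\hat A_j=A_j+P_j(e^{\rho z}-1).
\]
The determinant of the Hessian is
\[
(-\hat A_j-L'')(\hat A_m-L'')-(L'')^2=\hat A_j\hat A_mL''\Bigl(\frac1{\hat A_m}-\frac1{\hat A_j}-\frac1{L''}\Bigr).
\]
Since $1/L''=1/A_m-1/A_j$, it is negative exactly when $1/A_m-1/\hat A_m>1/A_j-1/\hat A_j$. Put $Q_i=A_i^2/P_i$. Taking reciprocals, we must show that
\begin{equation}\label{eq:key}
A_m+\frac{Q_m}{e^z-1}<A_j+\frac{Q_j}{e^{\rho z}-1}.
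\end{equation}
We have $Q_i=\pi\Psi_i^2/(i-1)$, so Lemma~\ref{lem:match}(ii) gives $Q_j>\rho Q_m$. Also $Q_j\le A_j$, because $A_j\le P_j$. Finally, $\tanh(\rho z/2)\le\rho\tanh(z/2)$ is equivalent to
\[
\frac1{e^{\rho z}-1}\ge\frac1{\rho(e^z-1)}-\frac{\rho-1}{2\rho}.
\]
The right side of \eqref{eq:key} is therefore at least $\frac{\rho+1}{2\rho}A_j+\frac{Q_m}{e^z-1}$. By Lemma~\ref{lem:match}(ii) again, $\frac{\rho+1}{2\rho}A_j\ge A_j/\sqrt\rho>A_m$. This proves \eqref{eq:key}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:prizes}}]
Put $\varphi=g^{-1}$, which is convex and strictly increasing.

(i) We adapt a standard single-crossing argument \citep[cf.][]{MS,CHS}. If a function changes sign at most once, from negative to positive, and has a nonnegative integral, then its product with any nonnegative nondecreasing function also has a nonnegative integral.

If \eqref{eq:mono} is an equilibrium, then $v_m$ is nondecreasing. So the winner-take-all contest with the same $m$ has the equilibrium $\beta(q)=\int_0^qv_mf_1\,dt$. Put $D=f_1-\sum_{\ell<m}(V_\ell-V_{\ell+1})f_\ell$. Each $f_\ell/f_1$ is nonincreasing, so $D$ has the sign pattern above, and so does $\beta-\beta_V=\int_0^qv_mD\,dt$.

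Let $\gamma=\int_0^1(1-t^n)f_1\,dt=n/(2n-1)$. For $\ell\ge2$, we have $\int_0^1(1-t^n)f_\ell\,dt\le1<\ell\gamma$. Since $\sum_{\ell<m}\ell(V_\ell-V_{\ell+1})\le1$, it follows that $\int_0^1(1-t^n)D\,dt\ge0$. Hence
\[
\int_0^1(\beta-\beta_V)\,d(q^n)=\int_0^1(1-t^n)v_mD\,dt\ge0 .
\]
By convexity, $\varphi(\beta)-\varphi(\beta_V)$ is at least $\beta-\beta_V$ times the right derivative of $\varphi$ at $\beta_V$. That derivative is nonnegative and nondecreasing in $q$. So $\beta$ yields at least as much as $\beta_V$, and Theorem~\ref{thm:main} completes the proof.

(ii) \step{Step 1: An upper bound for every design.}
Take a symmetric equilibrium of $(m,V)$, and break ties with independent uniform numbers. Let $T$ be the highest eliminated type, with $T=0$ if $m=n$. Given $T$, the admitted players, in random order, are independent and identically distributed. Fix one of them, with type $q$ and bid $B$. Let $U$ be the probability that she outranks a given admitted rival, conditional on $T$ and on her own type, bid and tie-breaking number. Then $U$ is uniform on $[0,1]$. Under the same conditioning, she ranks first with probability $U^\mu$, and her expected prize is a nondecreasing function $\Pi(U)$.

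The players with $U>x$ receive a total prize of at most one, and there is such a player with probability $1-x^m$. Thus $\int_x^1\Pi(y)\,dy\le\int_x^1y^\mu\,dy$ for every $x$. This says that $\E\psi(\Pi(U))\le\E\psi(U^\mu)$ for every nondecreasing convex $\psi$. Her equilibrium payoff is nonnegative and $a\le1$, so $B\le\E[\Pi(U)\mid q,B]$. By Jensen's inequality, $\E\psi(B)\le\E\psi(U^\mu)$ as well. Taking $\psi=(\varphi-\varphi(x^\mu))^+$ gives
\[
\E\bigl[\varphi(B)\mathbf 1\{U>x\}\bigr]\le\E\psi(B)+(1-x)\varphi(x^\mu)\le\int_x^1\varphi(y^\mu)\,dy .
\]
Integrating against $d(x^\mu)$, we find that the expected highest effort satisfies
\[
m\,\E[\varphi(B)U^\mu]\le m\int_0^1\varphi(y^\mu)y^\mu\,dy=\int_0^1\varphi(b)\,d(b^{m/(m-1)}).
\]
For $m\ge3$, this is at most $\int_0^1\varphi\,d(b^{3/2})$, which is strictly less than $\int_0^1\varphi\,d(b^2)$.

\step{Step 2: A lower bound for $W^*$.}
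Fix $q_0\in(0,1)$ and put $a_0=a(q_0)$. We claim that
\[
H_2(q,b)\le J_2(q)\,b/a_0+J_2(q_0).
\]
If not, $H_2-J_2b/a_0-\varepsilon b$ has a maximum above $J_2(q_0)$ for some $\varepsilon>0$. Take a maximizer with the smallest $q$. Then $b>0$, and $q>q_0$ because $H_2\le J_2$. Hence $\dot H_2(q,b)>J_2(q)/a_0\ge w_2(q)$, and $X_2$ is constant near $q$. Since $J_2$ is concave in $q^{n-2}$, we reach the same contradiction as in Case~1 of the preceding proof.

For $b\le a_0$, the function $J_2b/a_0$ comes from the profile $(1-t)b/a_0$, which has $M=(b/a_0)^2$. Taking conjugates and using Proposition~\ref{prop:rep}(ii), we get
\[
M_2(b)\le(b/a_0)^2+nJ_2(q_0).
\]
The last term is at most $n^2q_0^{n-2}$. Letting $n\to\infty$ and then $q_0\to1$ gives $\liminf W^*\ge\int_0^1\varphi\,d(b^2)$.

So for large $n$, $W^*$ exceeds the bound of Step~1 for all $m\ge3$ at once. For $m=2$, any other prize structure is equivalent to a single prize $V_1-V_2<1$, which scales all bids down.
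\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:convex}}]
Write $\varphi=g^{-1}$. By Theorem~\ref{thm:eq}, $W^*\le\int_0^1\varphi\,d(b^2)$ for every prior. With $m=n=3$ and $V=(\frac12,\frac12,0)$, types are independent, and the standard equilibrium is $\beta(q)=\int_0^qa(t)(1-t)\,dt$. It yields $\int_0^1\varphi(\beta(q))\,d(q^3)$.

First evaluate both expressions at $a\equiv1$ and $\varphi(b)=\min\{b,1/5\}$. The bound on $W^*$ equals $\frac15-\frac1{375}$. Since $\beta(1/4)=7/32>1/5$, the three-player contest yields at least
\[
\frac15-\int_0^{1/4}q^3(1-q)\,dq>\frac15-\frac1{1024}>\frac15-\frac1{375}.
\]
Both expressions are continuous under uniform changes in $\varphi$ and $\beta$. Now choose a smooth, strictly concave, unbounded, increasing $\varphi$ with $\varphi(0)=0$ that is uniformly close to $\min\{b,1/5\}$ on $[0,1]$. Choose a prior with a continuous positive density that is concentrated near $1$, so that $\beta$ is uniformly close to $q-q^2/2$. The strict inequality persists.
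\end{proof}

\section{Auxiliary Results}\label{app:aux}

Let $2\le i<n$. With $y=(1-q)/q$, the elasticity of $J_i$ is
\[
\frac{(n-i)\binom{n-1}{i-1}y^{i-1}}{\sum_{\ell<i}\binom{n-1}{\ell}y^\ell}.
\]
It increases from $0$ to $n-i$, with a positive derivative for $y>0$. Hence $q_i(\pi)$ is well defined and continuous on $[0,n-i)$, and it is smooth for $\pi>0$.

Suppose that a positive function $K$ equals $H_i^\tau$ plus a constant near some $q\in(0,\tau)$. Its elasticity is $\pi=c_i(n-i)q^{n-i}(\tau-q)^{i-1}/K(q)$. Logarithmic differentiation gives, at $x=-\ln q$,
\begin{equation}\label{eq:curv}
-\frac{d^2}{dx^2}\ln K(e^{-x})=\frac{d\pi}{dx}=\pi\Bigl(\frac{i-1}{y}-(n-i)+\pi\Bigr),\qquad y=\frac{\tau-q}{q}.
\end{equation}
For $0<\pi<n-i$, define
\[
y_i=\frac{1-q_i(\pi)}{q_i(\pi)},\qquad A_i=\pi\Bigl(\frac{i-1}{y_i}-(n-i)+\pi\Bigr),\qquad\Psi_i=\frac{\sqrt{y_i}\,A_i}{\pi}.
\]

\begin{lemma}\label{lem:match}
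Let $2\le j<m<n$ and $0<\pi<n-m$.
\begin{enumerate}[label=(\roman*)]
\item For $i\in\{j,m\}$, we have $A_i>0$ and $d\ln q_i/d\pi=-1/A_i$.
\item We have $\Psi_m<\Psi_j$, $\;1-q_j<(1-q_m)/\rho$, and $A_m<A_j/\sqrt\rho$.
\item The map $\theta(\cdot)$ is a decreasing bijection from $[0,n-m)$ onto $(0,1]$. The function $L(d)=\ln C(e^{-d})$ is continuously differentiable on $[0,\infty)$, with $L(0)=L'(0)=0$. It is smooth on $(0,\infty)$, and at $d=-\ln\theta(\pi)$ it satisfies $L'=\pi$ and $1/L''=1/A_m-1/A_j>0$. In particular, $C\ge1$, and $C(\theta)\to\infty$ as $\theta\to0$.
\item $J_j(q)\le C(\theta)J_m(\theta q)$ for all $q,\theta\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:curv} with $K=J_i$ and $\tau=1$.

(ii) Put $\zeta_i=\sqrt{y_i}$, so that
\[
\Psi_i=\frac{i-1}{\zeta_i}-(n-i-\pi)\zeta_i .
\]
The right side is strictly increasing in $i$ and strictly decreasing in $\zeta_i$. Therefore $\Psi_m\le\Psi_j$ implies $\zeta_m>\zeta_j$. By (i), $d\zeta_i/d\pi=(1+\zeta_i^2)/(2\pi\Psi_i)$. Moreover,
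\[
\Bigl(\frac{i-1}{\zeta_i^2}+n-i-\pi\Bigr)(1+\zeta_i^2)=\Psi_i\Bigl(\frac1{\zeta_i}-\zeta_i\Bigr)+2(n-1-\pi).
\]
Combining these identities gives
\[
\frac{d\Psi_i}{d\pi}=\zeta_i+\frac{\zeta_i-1/\zeta_i}{2\pi}-\frac{n-1-\pi}{\pi\Psi_i}.
\]
The right side is increasing in $\zeta_i$ and contains no explicit $i$. So $\Psi_m-\Psi_j$ has a positive derivative at each of its zeros.

As $\pi\uparrow n-m$, we have $0<\Psi_m<\mu/\zeta_m\to0$, while $\Psi_j$ has a positive limit. Thus $\Psi_m-\Psi_j$ is negative near the right endpoint. If it had a zero, its derivative at the last zero could not be positive. Hence $\Psi_m<\Psi_j$ throughout.

It follows that $y_m>y_j$, and then that $A_m<A_j$. Since
\[
\frac{A_i}{\pi}=\frac{i-1}{1-q_i}-(n-1-\pi),
\]
we obtain $1-q_m>\rho(1-q_j)$. This in turn gives $y_m>\rho y_j$, and so $A_m/A_j<\sqrt{y_j/y_m}<1/\sqrt\rho$.

(iii) By (i) and (ii), $d\ln\theta/d\pi=1/A_j-1/A_m<0$. Also $\theta(0)=1$, and $q_m\to0$ as $\pi\uparrow n-m$ while $q_j$ stays positive. By \eqref{eq:match}, $d\ln C=\pi\,d\ln q_j-\pi\,d\ln q_m=-\pi\,d\ln\theta$. All the assertions follow.

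(iv) Write $\theta=\theta(\pi)$, where $\pi=0$ is now allowed. Let $p$ be the elasticity of $J_m$ at $\theta q$, so that $\theta q=q_m(p)=\theta(p)q_j(p)$. If $q>q_j(\pi)$, then $p<\pi$, so $\theta(p)>\theta$ and $q>q_j(p)$. The elasticity of $J_j$ at $q$ is then below $p$, and the ratio $J_j(q)/J_m(\theta q)$ is decreasing. Symmetrically, the ratio is increasing for $q<q_j(\pi)$. Its maximum is therefore attained at $q_j(\pi)$, where it equals $C(\theta)$.
\end{proof}

\end{document}
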